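# Solving Higher-Order Fixed-Point Logics via a Least-to-Greatest Transformation with a Single Ranking Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kura and Unno reduce the validity of first-order fixed-point equation systems to constraint solving by guarding recursive calls with a parity relation. Their relation is built from a tuple of ranking functions whose length grows with the alternation depth. We strengthen their soundness and completeness theorem in two ways. First, we extend it to equation systems of every order, and hence to all of HFL(Z), while keeping the generated constraints first-order. Second, we show that one ranking function, used only through comparisons of its values, is complete at every order and every alternation depth. The guard that achieves this compares the caller and the callee with a universally quantified third call. We then determine exactly how many ranking functions are needed, for each variable dependency graph, if the guard inspects only the caller and the callee. The lower bound holds already over finite domains, even for guards that use arbitrary polynomial arithmetic on real-valued ranks.

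## 1 Introduction

Temporal verification of programs can be reduced to validity checking in fixed-point logics. First-order programs lead to first-order equation systems, called μCLPs [13, 27], and functional programs lead to the higher-order logic HFL(Z) [15, 30]. A lower bound of a greatest fixed point is certified by an invariant, whereas a least fixed point also needs a progress argument. A *μ-to-ν transformation* builds this argument into the equations, so that only greatest fixed points remain.

Kura and Unno [17] give a particularly economical transformation for μCLPs. In the equation for $X_i(\tilde x)$, each call $X_j(\tilde t)$ is conjoined with a guard $R_{i,j}(\tilde x,\tilde t)$. The result is sound if $R$ is a *parity relation*, that is, if all its infinite paths satisfy the parity condition of the system. It is complete when $R$ ranges over the relations induced by tuples of ordinal-valued functions. We ask whether the restriction to first order is necessary, and how many functions are really needed.

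The following system over the integers illustrates the first question.

$$X_1\,m =_\nu X_2\,(\lambda y.\ y\ge m\land X_1\,(m+1));\qquad X_2\,q=_\mu q\,0\lor X_2\,(\lambda y.\ q\,(y+1))$$

The predicate $X_2$ searches for a natural number satisfying $q$, so $X_1$ holds everywhere. However, $X_2$ has no integer argument on which progress could be measured. We replace the two λ-abstractions by integer *tags* $\mathsf c_1(m)$ and $\mathsf c_2(q)$, and introduce a predicate $\mathrm{Ap}$ for applying a tag:

$$\begin{aligned}
\underline X_1(m)&\implies \underline X_2(\mathsf c_1(m))\land R_{1,2}(m,\mathsf c_1(m))\\
\underline X_2(q)&\implies \mathrm{Ap}(q,0)\lor\big(\underline X_2(\mathsf c_2(q))\land R_{2,2}(q,\mathsf c_2(q))\big)\\
\mathrm{Ap}(\mathsf c_1(m),y)&\implies y\ge m\land \underline X_1(m+1)\land R_{1,1}(m,m+1)\\
\mathrm{Ap}(\mathsf c_2(q),y)&\implies \mathrm{Ap}(q,y+1).
\end{aligned}$$

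In the third line, the guard relates the call $X_1\,(m+1)$ to the call that *created* the abstraction, although it is $X_2$ that invokes it. To solve the constraints, take $\mathsf c_1(m)=m$, $\mathsf c_2(q)=q-1$, $\mathrm{Ap}(q,y)\equiv y\ge q$ and $R_{2,2}(q,q')\equiv q>q'\ge0$, and make the other predicates true. We prove that this method is sound and complete at every order.

For the second question, a tuple of ordinals can of course be packed into one ordinal, but the guard of [17] would then have to unpack it. We show that the bare ordering of the ranks is enough. Our rule is that a call may increase the rank, provided that it does not thereby reach or pass the rank of a μ-call that is at least as outermost as both the caller and the callee. This rule mentions a third call, and we prove that the mention cannot be avoided.

We obtain three results.

- **Every order.** We give a sound and complete transformation from higher-order systems with arbitrary alternation to first-order systems of ν-equations (Theorems 3.6 and 3.8). On μCLPs it is the transformation of [17].
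- **One ranking function.** Completeness holds with a single ranking function. Validity thus reduces to first-order constraints with one unknown well-founded relation (Corollary 3.10). This improves on [17] already for μCLPs.
- **The exact cost of pairwise guards.** For guards that inspect only two ranks, we determine the least number of ranking functions for each dependency graph (Theorem 4.3). The lower bound covers comparisons of ordinals and all guards definable in an o-minimal expansion of the real field.

| Transformation | Input | Complete | Progress argument | Arguments added to a μCLP |
|---|---|---|---|---|
| Kobayashi et al. [13] | first order | no | counters | counters |
| Kobayashi et al. [14] | any order | no | counters | counters |
| Unno et al. [27] | first order | yes | a well-founded relation per μ-equation | copies of earlier arguments |
| Kura and Unno [17] | first order | yes | a tuple of ranking functions | none |
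| This paper | any order | yes | one ranking function | none |

**Outline.** Section 2 fixes the logic and its semantics. Section 3 presents the transformation and its correctness, and Section 4 treats pairwise guards. Section 5 describes earlier work, and Section 6 lists what remains open. The appendices prove two lemmas on equation systems and one on o-minimal dimension.

## 2 Preliminaries

### 2.1 Higher-Order Fixed-Point Equation Systems

Fix a many-sorted first-order structure, whose sorts $\iota$ we call *base sorts*. Let $t$ range over its terms and $\ell$ over its atomic formulas and their negations.

**Definition 2.1.** *Types* $\kappa$, *predicate types* $\tau$ and *formulas* are given by

$$\kappa::=\iota\mid\tau,\qquad \tau::=o\mid\kappa\to\tau,$$

$$\psi,\chi::=\ell\mid q\mid X\mid\psi\land\chi\mid\psi\lor\chi\mid\forall a^\iota.\psi\mid\exists a^\iota.\psi\mid\lambda a^\kappa.\psi\mid\psi\,t\mid\psi\,\chi.$$

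Here $X$ is a fixed-point variable, $a$ is a local variable, and $q$ is a local variable of predicate type. Formulas are simply typed, with literals, connectives and quantifiers at type $o$. A *higher-order equation system* (HES) is a list

$$E=\{X_1\,\tilde x_1=_{\eta_1}\phi_1;\ \dots;\ X_n\,\tilde x_n=_{\eta_n}\phi_n\},\qquad\eta_i\in\{\mu,\nu\},$$

where $X_i$ has a predicate type $\tau_i$, and $\phi_i$ has type $o$ and free variables among $\tilde x_i,X_1,\dots,X_n$.

We call $X_i$ *flat* if all its parameters have base sorts. A μCLP in negation normal form is an HES without λ in which every $X_i$ is flat. A *query* $Q$ is a closed first-order formula that may contain positive occurrences of flat variables $X_i$. Any closed formula of type $o$ can be queried by naming it with a new equation. Over the integers, HESs are the usual equational presentation of HFL(Z) [15].

### 2.2 Semantics of Equation Systems

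We use the standard monotone semantics, in uncurried form. Each base sort is ordered by equality. For $\tau=\kappa_1\to\dots\to\kappa_m\to o$, let $\mathrm{Arg}(\tau)=\prod_h[\![\kappa_h]\!]$ with the product order. Then $[\![\tau]\!]$ is the complete lattice of upward closed subsets of $\mathrm{Arg}(\tau)$, ordered by inclusion. A formula of type $o$ is true when its value contains the empty tuple.

Put $L_i=[\![\tau_i]\!]$. The value $[\![\psi]\!](\Theta,\xi)$ depends monotonically on an assignment $\Theta\in\prod_iL_i$ to the fixed-point variables and on values $\xi$ of the local variables. Variables, literals, connectives and quantifiers have their usual meaning, and

$$[\![\lambda a.\psi]\!](\Theta,\xi)=\{(e_0,e)\mid e\in[\![\psi]\!](\Theta,(\xi,e_0))\},$$

$$[\![\psi\,\chi]\!](\Theta,\xi)=\{e\mid([\![\chi]\!](\Theta,\xi),e)\in[\![\psi]\!](\Theta,\xi)\}.$$

Application to a term is interpreted in the same way. The $i$-th equation gives a monotone map $f_i:\prod_jL_j\to L_i$, namely $f_i(\Theta)=\{e\mid[\![\phi_i]\!](\Theta,e)\text{ is true}\}$.

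**Definition 2.2 (solution).** For $\bar Z\in L_1\times\dots\times L_k$, we define an extension $\mathrm{sol}(\bar Z)\in\prod_iL_i$ of $\bar Z$ by downward induction on $k$. If $k=n$, then $\mathrm{sol}(\bar Z)=\bar Z$. Otherwise,

$$g_{\bar Z}(Z)=f_{k+1}(\mathrm{sol}(\bar Z,Z)),\qquad\mathrm{sol}(\bar Z)=\mathrm{sol}(\bar Z,\ \eta_{k+1}\,g_{\bar Z}),$$

where $\mu g$ and $\nu g$ are the least and greatest fixed points of $g$. The same induction shows that $\mathrm{sol}$ is monotone. The *solution* of $E$ is $X^*=\mathrm{sol}()$, and $(E,Q)$ is *valid* if $X^*$ satisfies $Q$.

As in [17], the first equation is the outermost one.

### 2.3 Parity Relations

Let $D$ be a set with a *priority function* $p:D\to\{1,\dots,n\}$. A *path* of a relation $R\subseteq D\times D$ is a sequence whose consecutive elements are related by $R$. The relation is *well-founded* if it has no infinite path.

**Definition 2.3 ([17]).** $R$ is a *parity relation* if, on each of its infinite paths, the least priority $m$ that occurs infinitely often satisfies $\eta_m=\nu$.

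## 3 Finding Lower Bounds for Higher-Order Systems

### 3.1 Parity Relations from a Single Ranking Function

**Definition 3.1.** Given $W\subseteq D\times D$, let $R_W(x,y)$ hold if

$$\big(z=x\ \lor\ W(z,x)\big)\implies W(z,y)$$

for every $z\in D$ with $\eta_{p(z)}=\mu$ and $p(z)\le\min(p(x),p(y))$. For a *ranking function* $\rho:D\to\mathbf{Ord}$, we write $R_\rho$ for $R_W$ with $W(z,x)\equiv\rho(z)>\rho(x)$.

A step that strictly decreases $\rho$ always belongs to $R_\rho$. Other steps are allowed as long as they stay below each relevant $z$ that was above them.

**Lemma 3.2.** If $W$ is well-founded, then $R_W$ is a parity relation.

*Proof.* Suppose that on an infinite $R_W$-path $x_0x_1\cdots$, the least priority $m$ occurring infinitely often has $\eta_m=\mu$. After dropping a prefix, all priorities are at least $m$. If $p(x_s)=m$, then we may take $z=x_s$ at every step from $x_s$ onwards. By induction, $W(x_s,x_t)$ holds for all $t>s$. The elements of priority $m$ therefore form an infinite $W$-path, a contradiction. ∎

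### 3.2 The Transformation

Choose a first-order sort $\mathtt{tag}$, either a base sort or a new one. In the output, each local variable of predicate type is given the sort $\mathtt{tag}$. Accordingly, let $\underline{\mathrm{Arg}}(\tau)$ be obtained from $\mathrm{Arg}(\tau)$ by replacing each factor of predicate type with the set of tags. The set of *calls* is

$$D=\{(i,u)\mid 1\le i\le n,\ u\in\underline{\mathrm{Arg}}(\tau_i)\},\qquad p(i,u)=i.$$

For $R\subseteq D\times D$, we abbreviate $R((i,u),(j,v))$ to $R_{i,j}(u,v)$.

We assume that bound variables are distinct, and we distinguish different occurrences of a subformula. For an occurrence $\psi$ in $\phi_i$, let $\tilde x_\psi$ list all local variables in scope, starting with $\tilde x_i$. An *argument occurrence* is the right-hand part $\chi$ of an application $\psi\,\chi$. Let $\mathcal T$ be the finite set of predicate types that appear to the left of an arrow, at any depth, in the type of some $X_i$ or some subformula. The output uses the following symbols:

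- a predicate variable $\underline X_i$ on $\underline{\mathrm{Arg}}(\tau_i)$ for each $i$;
- a predicate variable $\mathrm{Ap}_\tau$ on $[\![\mathtt{tag}]\!]\times\underline{\mathrm{Arg}}(\tau)$ for each $\tau\in\mathcal T$;
- a *tag function* $\mathsf c_\chi(\tilde x_\chi)$ with result sort $\mathtt{tag}$ for each argument occurrence $\chi$.

**Definition 3.3.** Let $R\subseteq D\times D$. For an occurrence $\psi$ of type $\tau$ in $\phi_i$, we define a first-order formula $\lfloor\psi\rfloor(\tilde y)$. Its free term variables are among $\tilde x_\psi$ and fresh variables $\tilde y$ ranging over $\underline{\mathrm{Arg}}(\tau)$. The translation leaves literals unchanged and commutes with $\land,\lor,\forall,\exists$. The other cases are

$$\begin{aligned}
\lfloor q\rfloor(\tilde y)&=\mathrm{Ap}_\tau(q,\tilde y),\\
\lfloor X_j\rfloor(\tilde y)&=\underline X_j(\tilde y)\land R_{i,j}(\tilde x_i,\tilde y),\\
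\lfloor\lambda a.\psi\rfloor(y_0,\tilde y)&=\lfloor\psi\rfloor(\tilde y)[y_0/a],\\
\lfloor\psi\,t\rfloor(\tilde y)&=\lfloor\psi\rfloor(t,\tilde y),\\
\lfloor\psi\,\chi\rfloor(\tilde y)&=\lfloor\psi\rfloor(\mathsf c_\chi(\tilde x_\chi),\tilde y).
\end{aligned}$$

The first-order system $E[R]$ consists of the equations

$$\underline X_i(\tilde x_i)=_\nu\lfloor\phi_i\rfloor(),\qquad \mathrm{Ap}_\tau(c,\tilde y)=_\nu\bigwedge_{\chi}\forall\tilde x_\chi.\ \big(c\ne\mathsf c_\chi(\tilde x_\chi)\lor\lfloor\chi\rfloor(\tilde y)\big),$$

where $\chi$ ranges over the argument occurrences of type $\tau$.

A *post-fixed point* of $E[R]$ is thus an interpretation of the $\underline X_i$ and $\mathrm{Ap}_\tau$ that satisfies the universal closures of

$$\underline X_i(\tilde x_i)\implies\lfloor\phi_i\rfloor(),\tag{C1}$$

$$\mathrm{Ap}_\tau(\mathsf c_\chi(\tilde x_\chi),\tilde y)\implies\lfloor\chi\rfloor(\tilde y).\tag{C2}$$

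Each occurrence is translated once, so these constraints have polynomial size when terms are shared. For a μCLP there are no tags, and $E[R]$ is exactly the system of [17].

**Example 3.4.** It matters that the guard refers to the equation in which a call is written. In

$$X_1\,q=_\nu q;\qquad X_2=_\mu X_1\,X_2,$$

$X_1^*$ is the identity, so $X_2^*$ is false. Evaluation visits $X_2,X_1,X_2,X_1,\dots$, and this sequence satisfies the parity condition. Guarding consecutive steps of evaluation would therefore be unsound. Our constraint (C2) requires $R_{2,2}((),())$ instead, and no parity relation contains this loop.

Soundness will hold for arbitrary tag functions, so a solver may search for simple ones, as in Section 1. For completeness we use tags that forget nothing.

**Definition 3.5.** The tag functions are *free* if they are injective, have pairwise disjoint ranges, and there is a size function $[\![\mathtt{tag}]\!]\to\mathbb N$ such that every tag in $w$ is smaller than $\mathsf c_\chi(w)$.

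Over any structure, the constructors of an algebraic data type are free. Over the integers, polynomials suffice. The map $h(a)=2a^2+a$ injects $\mathbb Z$ into $\mathbb N$, and $h(a)\ge|a|$. Hence

$$\langle a,b\rangle=(h(a)+h(b))^2+h(a)+1$$

is injective and exceeds $|a|$ and $|b|$. Give the argument occurrences distinct numbers $N_\chi$, put $\mathsf c_\chi(w_1,\dots,w_s)=\langle N_\chi,\langle w_1,\dots\langle w_s,0\rangle\dots\rangle\rangle$, and take the absolute value as the size.

### 3.3 Soundness and Completeness

We write $\lfloor\psi\rfloor(w;v)$ for the truth value of $\lfloor\psi\rfloor(\tilde y)$ at $\tilde x_\psi=w$ and $\tilde y=v$. If $\psi$ occurs in $\phi_i$ and $u$ is the part of $w$ assigned to $\tilde x_i$, we call $(i,u)\in D$ the *owner* of $w$.

**Theorem 3.6 (soundness).** Let $R$ be a parity relation, and interpret the tag functions arbitrarily. Then every post-fixed point of $E[R]$ satisfies $\underline X_i\subseteq X_i^*$ for all flat $X_i$.

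We use the following principle, which is proved in Appendix A.

**Lemma 3.7.** Let $R$ be a parity relation on $D$, and let $A_x\in L_{p(x)}$ for each $x\in D$. Define assignments $\Gamma_x$ by

$$(\Gamma_x)_j=\bigcup\{A_y\mid R(x,y),\ p(y)=j\}.$$

If $A_x\subseteq f_{p(x)}(\Gamma_x)$ for all $x$, then $A_x\subseteq X^*_{p(x)}$ for all $x$.

*Proof of Theorem 3.6.* We read a tag as the least predicate that does what $\mathrm{Ap}$ promises of it. Let $\gamma_\iota$ be the identity. By recursion on $\tau\in\mathcal T$, put

$$\gamma_\tau(c)=\{e\in\mathrm{Arg}(\tau)\mid\exists v.\ \mathrm{Ap}_\tau(c,v)\land\gamma(v)\le e\}\in[\![\tau]\!].$$

Here $\gamma$ acts on tuples componentwise, according to the types in $E$. Let $A_{(i,u)}=\{e\mid\gamma(u)\le e\}$ if $\underline X_i(u)$ holds, and $A_{(i,u)}=\emptyset$ otherwise. Define $\Gamma_x$ as in Lemma 3.7.

We claim that for every occurrence $\psi$, every $w$ with owner $x$, and every $v$,

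$$\lfloor\psi\rfloor(w;v)\implies\gamma(v)\in[\![\psi]\!](\Gamma_x,\gamma(w)).\tag{1}$$

The proof is by induction on $\psi$.

- Literals, connectives, quantifiers and applications to terms are immediate, because $\gamma$ is the identity on base sorts.
- For $\lambda a.\psi'$, statement (1) at $(w;v_0,v)$ is the induction hypothesis for $\psi'$ at $(w,v_0;v)$.
- For a variable $q$ with value $c$, the premise is $\mathrm{Ap}_\tau(c,v)$, which gives $\gamma(v)\in\gamma_\tau(c)$.
- For $X_j$, the premise gives $\underline X_j(v)$ and $R(x,(j,v))$. Hence $\gamma(v)\in A_{(j,v)}\subseteq(\Gamma_x)_j$.
- For $\psi'\chi$, let $\tau$ be the type of $\chi$, and put $c=\mathsf c_\chi(w)$ and $P=[\![\chi]\!](\Gamma_x,\gamma(w))$. If $\mathrm{Ap}_\tau(c,v')$ holds, then (C2) and the induction hypothesis for $\chi$ give $\gamma(v')\in P$. Since $P$ is upward closed, $\gamma_\tau(c)\subseteq P$. The induction hypothesis for $\psi'$ gives $(\gamma_\tau(c),\gamma(v))\in[\![\psi']\!](\Gamma_x,\gamma(w))$. This set is upward closed, so it contains $(P,\gamma(v))$, as required.

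By (C1) and (1), $\underline X_i(u)$ implies $\gamma(u)\in f_i(\Gamma_{(i,u)})$. Thus $A_x\subseteq f_{p(x)}(\Gamma_x)$ for all $x$. By Lemma 3.7, $\underline X_i(u)$ implies $\gamma(u)\in X_i^*$. For flat $X_i$ we have $\gamma(u)=u$. ∎

**Theorem 3.8 (completeness).** Suppose that the tag functions are free. Then there are a single ranking function $\rho:D\to\mathbf{Ord}$ and a post-fixed point of $E[R_\rho]$ with $\underline X_i=X_i^*$ for all flat $X_i$.

The proof starts from a ranking of the *semantic calls*, whose arguments are actual predicates. Let $S=\{(i,e)\mid e\in\mathrm{Arg}(\tau_i)\}$ with $p(i,e)=i$. The next lemma is also proved in Appendix A.

**Lemma 3.9.** There are a function $\varrho:S\to\mathbf{Ord}$ and assignments $\Theta_x\in\prod_jL_j$, for $x\in S$, with the following properties.

- (a) $\Theta_x\le X^*$.
- (b) If $e\in X_i^*$, then $e\in f_i(\Theta_{(i,e)})$.
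- (c) Let $y=(j,e)$ with $e\in(\Theta_x)_j$. If $z\in S$ satisfies $\eta_{p(z)}=\mu$, $p(z)\le j$ and $\varrho(x)\le\varrho(z)$, then $\varrho(y)<\varrho(z)$.

*Proof of Theorem 3.8.* We read a tag as the value of its argument occurrence under the approximation that belongs to its owner. This approximation depends on the owner's arguments, whose tags are smaller.

Formally, let $\delta_\iota$ be the identity. We define $\delta_\tau(c)\in[\![\tau]\!]$ for all $\tau\in\mathcal T$ simultaneously, by recursion on the size of $c$. Extend $\delta$ to tuples componentwise, and to calls by $\delta(i,u)=(i,\delta(u))\in S$. If $c=\mathsf c_\chi(w)$, where $\chi$ has type $\tau$ and $w$ has owner $x$, put

$$\delta_\tau(c)=[\![\chi]\!](\Theta_{\delta(x)},\delta(w)).\tag{2}$$

Otherwise put $\delta_\tau(c)=\emptyset$. By freeness, $c$ determines $\chi$ and $w$, and the right-hand side of (2) uses $\delta$ only at smaller tags. Now define

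$$\rho(x)=\varrho(\delta(x)),\qquad\underline X_i(u)\equiv\delta(u)\in X_i^*,\qquad\mathrm{Ap}_\tau(c,v)\equiv\delta(v)\in\delta_\tau(c).$$

Then $\underline X_i=X_i^*$ for flat $X_i$. With $R=R_\rho$, we claim that for every occurrence $\psi$, every $w$ with owner $x$, and every $v$,

$$\delta(v)\in[\![\psi]\!](\Theta_{\delta(x)},\delta(w))\implies\lfloor\psi\rfloor(w;v).\tag{3}$$

Again we use induction on $\psi$. Literals, connectives, quantifiers, abstractions and applications to terms are handled as for (1).

- For a variable $q$, (3) is the definition of $\mathrm{Ap}_\tau$.
- For $\psi'\chi$, equation (2) turns the premise into $\delta(\mathsf c_\chi(w),v)\in[\![\psi']\!](\Theta_{\delta(x)},\delta(w))$. The induction hypothesis for $\psi'$ gives the conclusion.
- For $X_j$, the premise is $\delta(v)\in(\Theta_{\delta(x)})_j$, so $\underline X_j(v)$ holds by (a). Put $y=(j,v)$, and let $z$ be a call as in Definition 3.1 with $z=x$ or $\rho(z)>\rho(x)$. Then $\varrho(\delta(x))\le\varrho(\delta(z))$. Applying (c) to $\delta(x),\delta(y),\delta(z)$ gives $\rho(y)<\rho(z)$. Hence $R_\rho(x,y)$.

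If $\underline X_i(u)$ holds, then (b) gives the premise of (3) for $\phi_i$, which proves (C1). By (2), $\mathrm{Ap}_\tau(\mathsf c_\chi(w),v)$ is the premise of (3) for $\chi$, which proves (C2). ∎

### 3.4 Reduction to Constraint Solving

**Corollary 3.10.** Fix free tag functions. For an HES $E$ of any order and a query $Q$, the following are equivalent.

1. $(E,Q)$ is valid.
2. For some $\rho:D\to\mathbf{Ord}$, a post-fixed point of $E[R_\rho]$ satisfies $Q$.
3. For some well-founded $W\subseteq D\times D$, a post-fixed point of $E[R_W]$ satisfies $Q$.

The implication from 3 to 1 holds for arbitrary tag functions.

*Proof.* Theorem 3.8 shows that 1 implies 2, and 2 is a special case of 3. Since $Q$ is positive, 3 implies 1 by Lemma 3.2 and Theorem 3.6. ∎

The guard $R_W$ occurs only positively in (C1) and (C2), so its quantified call $z$ becomes a tuple of ordinary clause variables. Over the integers, a call is coded by its index and its padded argument list. After Skolemizing existential quantifiers, condition 3 is then a pfwCSP [29] with one well-founded predicate variable. The parity predicate variables added in [17] are not needed. Unlike those variables, $W$ occurs with both polarities, which pfwCSP permits.

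**Example 3.11.** Consider the following μCLP over $\mathbb N$.

$$\begin{aligned}
X_1(a)&=_\mu a=0\lor X_2(a-1)\\
X_2(a)&=_\nu\forall b.\ X_3(a,b)\\
X_3(a,b)&=_\mu(b>0\land X_3(a,b-1))\lor(b=0\land X_1(a)\land X_2(a))
\end{aligned}$$

Take $\rho(1,a)=\omega\cdot a$, $\rho(2,a)=\omega\cdot a+1$ and $\rho(3,(a,b))=\omega\cdot a+b+1$. The calls between $X_2$ and $X_3$ keep the rank strictly between two consecutive ranks of priority 1. All other required calls decrease it. Hence the everywhere-true assignment is a post-fixed point of $E[R_\rho]$, and is the solution.

The two theorems also characterize parity relations in the way that ranking functions characterize well-founded ones. Let $D$ be any set with priorities, adding isolated points if some priority is unused. Let $H\subseteq D\times D$, and let $F\subseteq\{1,\dots,n\}^2$ contain $(p(x),p(y))$ whenever $H(x,y)$. Over the structure with sorts $p^{-1}(i)$, define the μCLP $E_H$ by

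$$X_i(x)=_{\eta_i}\bigwedge_{j:\,(i,j)\in F}\ \forall y\in p^{-1}(j).\ \big(\lnot H(x,y)\lor X_j(y)\big).$$

For the everywhere-true assignment $\top$, Definition 3.3 gives

$$\top\text{ is a post-fixed point of }E_H[R]\iff H\subseteq R.\tag{4}$$

**Corollary 3.12.** The following are equivalent: (i) $H$ is a parity relation; (ii) the solution of $E_H$ is $\top$; (iii) $H\subseteq R_\rho$ for some $\rho:D\to\mathbf{Ord}$.

*Proof.* By (4), Theorem 3.6 with $R=H$ shows that (i) implies (ii), and Theorem 3.8 shows that (ii) implies (iii). Lemma 3.2 shows that (iii) implies (i). ∎

In particular, every invariant that some parity relation certifies in [17] is certified, unchanged, by a single ranking function.

## 4 Optimal Dimension of Pairwise Templates

The guards used in [17] inspect only the ranks of the caller and the callee. We now determine how many ranking functions this restriction costs.

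### 4.1 Templates and Dependency Graphs

The *dependency graph* of $E$ is $G=(\{1,\dots,n\},F,\eta)$, where $(i,j)\in F$ if $X_j$ occurs in $\phi_i$.

**Definition 4.1.** A *pairwise template of dimension $k$* for $G$ consists of relations $\theta_{i,j}\subseteq U^k\times U^k$ for $(i,j)\in F$, of one of two kinds:

- $U=\mathbf{Ord}$, and each $\theta_{i,j}$ is a Boolean combination of comparisons between components; or
- $U=\mathbb R$, and all $\theta_{i,j}$ are definable in one o-minimal expansion of the real field.

A partial function $r:D\rightharpoonup U^k$ induces the relation $R^{\theta,r}$. It contains $(x,y)$ when $(p(x),p(y))\in F$, both ranks are defined, and $\theta_{p(x),p(y)}(r(x),r(y))$ holds.

The template is *sound* for $E$ if the conclusion of Theorem 3.6 holds for every $R^{\theta,r}$. It is *complete* for $E$ if Theorem 3.8 holds with some $R^{\theta,r}$ in place of $R_\rho$.

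Recall that an expansion of the real field is *o-minimal* if each definable subset of $\mathbb R$ is a finite union of points and intervals. The second kind includes all templates written with polynomial inequalities and quantifiers over the reals.

**Definition 4.2.** For a vertex $v$ of $G$, let $M(v)$ be the set of least vertices of the nonempty closed walks through $v$. Let $\mathrm{word}(v)$ list the signs $\eta_m$ for $m\in M(v)$, in increasing order of $m$. Define $d(G)$ as the maximum, over all $v$, of the number of maximal blocks of μ's in $\mathrm{word}(v)$.

**Theorem 4.3.** Let $G$ be any dependency graph.

1. Some pairwise template of dimension $d(G)$ is sound and complete for all HESs with dependency graph $G$.
2. If a pairwise template is sound and complete for all μCLPs over finite structures with dependency graph $G$, then its dimension is at least $d(G)$.

The optimized template of [17] has $\lceil(\alpha_{\max}+1)/2\rceil$ components, where $\alpha_{\max}$ is the alternation depth. For the complete graph with signs $(\mu\nu)^{d-1}\mu$, this is $d$, which the theorem shows to be optimal. With signs $(\nu\mu)^d$ it is $d+1$, whereas the optimum is $d$. Since $d(G)$ is unbounded, no fixed number of ranking functions can replace the third call in Definition 3.1.

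Below we write $d=d(G)$.

### 4.2 The Upper Bound

This half combines the priority minimization of [4, 21] with a standard progress measure argument [8, 11]. Let $\sigma(v)$ be the number of sign changes in the word $\nu\cdot\mathrm{word}(v)$. Then $0\le\sigma(v)\le2d$.

**Lemma 4.4.** Let $m$ be the least vertex that an infinite walk in $G$ visits infinitely often. Then $\sigma(m)$ is the least value of $\sigma$ seen infinitely often, and it is odd exactly when $\eta_m=\mu$.

*Proof.* Let $v$ be visited infinitely often. Some closed walk through both $v$ and $m$ has least vertex $m$. Splicing it into other closed walks shows that $M(m)=M(v)\cap\{1,\dots,m\}$. Thus $\mathrm{word}(m)$ is a prefix of $\mathrm{word}(v)$, and $\sigma(m)\le\sigma(v)$. The last letter of $\mathrm{word}(m)$ is $\eta_m$, which determines the parity of $\sigma(m)$. ∎

*Proof of Theorem 4.3(1).* For $\alpha,\beta\in\mathbf{Ord}^d$, let $\theta_{i,j}(\alpha,\beta)$ require $\alpha_t\ge\beta_t$ whenever $2t\le\sigma(i)$, and $\alpha_t>\beta_t$ if $2t-1=\sigma(i)$.

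Suppose that the least value of $\sigma\circ p$ seen infinitely often on an infinite $R^{\theta,r}$-path is $2t-1$. Then the $t$-th component of $r$ is eventually non-increasing and decreases infinitely often, which is impossible. By Lemma 4.4, $R^{\theta,r}$ is a parity relation, and Theorem 3.6 gives soundness.

For completeness, take $\rho$ from Theorem 3.8. Let $R$ be the restriction of $R_\rho$ to pairs whose priorities form an edge of $G$, since the transformed system mentions no other pairs. Write $x\succ_t y$ if there is an $R$-path $x=x_0,\dots,x_s=y$ with $s\ge1$ and $\min_{h<s}\sigma(p(x_h))=2t-1$. By Lemmas 3.2 and 4.4, $\succ_t$ is well-founded. Put $r_t(x)=\sup\{r_t(y)+1\mid x\succ_t y\}$.

Suppose that $R(x,y)$ holds. If $\sigma(p(x))\ge2t$, then $y\succ_t y'$ implies $x\succ_t y'$, so $r_t(x)\ge r_t(y)$. If $\sigma(p(x))=2t-1$, then $x\succ_t y$, so $r_t(x)>r_t(y)$. Hence $R\subseteq R^{\theta,r}$. Enlarging the guard preserves post-fixed points, which completes the proof. ∎

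### 4.3 The Lower Bound

We show that a sound and complete template must separate nested clusters of ranks to depth $d$, and that each level of nesting costs one dimension.

**Definition 4.5.** Let $T_1,\dots,T_d$ be binary relations on $\mathbb R^k$, and let $\sim_t$ be the equivalence relation generated by $T_t$. An *$N$-tree* for the empty list is a singleton. An $N$-tree for $(T_1,\dots,T_d)$ is a union $B_1\cup\dots\cup B_N$ of $N$-trees for $(T_2,\dots,T_d)$ such that

- $B_h\times B_h\subseteq T_1$ for every $h$; and
- for $h\ne h'$, no point of $B_h$ is $\sim_1$-equivalent to a point of $B_{h'}$.

**Lemma 4.6.** In an o-minimal expansion of the real field, consider a definable family of tuples $(V,T_1,\dots,T_d)$ with $V\subseteq\mathbb R^k$ and $\dim V<d$. For all sufficiently large $N$, no $V$ in the family contains an $N$-tree for its accompanying relations.

The proof is in Appendix B. It does not assume that the relations $\sim_t$ are definable.

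*Proof of Theorem 4.3(2).* We may assume $d\ge1$. We may also assume $U=\mathbb R$, since on a finite set of calls a Boolean combination of comparisons induces the same relations over the reals as over the ordinals.

By Definition 4.2, there are closed walks $\pi_1,\dots,\pi_{2d-1}$ starting at a common vertex $v$ whose least vertices satisfy $m_1<\dots<m_{2d-1}$, with $\eta_{m_s}=\mu$ exactly for odd $s$. Let $C_s\subseteq\mathbb R^k\times\mathbb R^k$ be the composition of the relations $\theta_{i,j}$ along $\pi_s$. Put $T_t=C_{2t}\cap C_{2t}^{-1}$ for $t<d$, and let $T_d$ be equality. All these relations are definable.

*Step 1: soundness separates clusters.* We claim that for $1\le t\le d$,

$$C_{2t-1}(\alpha,\beta)\implies\alpha\not\sim_t\beta.\tag{5}$$

Otherwise, $\beta$ is joined back to $\alpha$ by finitely many $C_{2t}$-steps, with no steps if $t=d$. Expanding the compositions gives a closed walk in $G$ with least vertex $m_{2t-1}$. Each position on the walk carries a vector, and consecutive vectors are related by $\theta$.

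Let $H$ be the directed cycle on these positions, with the vertices of $G$ as priorities, and let $r$ assign the vectors. Then $H\subseteq R^{\theta,r}$. The system $E_H$ has dependency graph $G$ and a finite domain. By (4) and soundness, its solution is $\top$. So $H$ is a parity relation by Corollary 3.12, contradicting $\eta_{m_{2t-1}}=\mu$.

*Step 2: completeness produces clusters.* Fix $N\ge2$, and give every point of $\{1,\dots,N\}^d$ the priority $v$. An *$s$-link* from $x$ to $y$ is a path with fresh interior points whose priorities follow $\pi_s$. Let $H$ consist of the following links:

- for $t<d$, a $2t$-link from $x$ to $y$ whenever they agree in the first $t$ coordinates, including when $x=y$;
- for $t\le d$, a $(2t-1)$-link from $x$ to $y$ whenever they agree in the first $t-1$ coordinates and $x_t>y_t$.

After a finite prefix, an infinite $H$-path is a sequence of links. Let $s$ be the least kind of link that it uses infinitely often. If $s=2t-1$, then the $t$-th coordinate is eventually non-increasing and decreases infinitely often, which is impossible. So $s$ is even, and the least priority seen infinitely often is $m_s$, with $\eta_{m_s}=\nu$. Thus $H$ is a parity relation.

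By Corollary 3.12, the solution of $E_H$ is $\top$. By completeness and (4), there is an $r$ with $H\subseteq R^{\theta,r}$. Every point lies on a link and therefore has a rank, and an $s$-link from $x$ to $y$ gives $C_s(r(x),r(y))$.

*Step 3: the clusters form a tree.* If $x$ and $y$ agree in the first $t$ coordinates, then $T_t(r(x),r(y))$. If they first differ at coordinate $t$, then $r(x)\not\sim_t r(y)$ by (5). By downward induction on $t$, the image under $r$ of the points with a given prefix of length $t-1$ is an $N$-tree for $(T_t,\dots,T_d)$.

Hence $\mathbb R^k$ contains an $N$-tree for $(T_1,\dots,T_d)$ for every $N\ge2$. These relations do not depend on $N$, so Lemma 4.6 with $V=\mathbb R^k$ gives $k\ge d$. ∎

## 5 Related Work

**Transformations of fixed-point logics.** The closest work is [17], from which we take parity relations and the guarded system $E[R]$ at first order. The other μ-to-ν transformations [13, 14, 27] are compared in Section 1. Among them, only [14] treats higher order, and it under-approximates least fixed points by bounded unfolding. Tsukada [25] compares the degrees of unsolvability of fixed-point logics and of extended Horn clause problems. In view of that work, we do not claim the mere existence of a computable reduction as new. Our contribution is a syntax-directed reduction that extends [17] and needs one ranking function.

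**Higher-order verification.** Tags and application predicates come from Reynolds's defunctionalization [24]. Pham, Ramsay and Ong [22] prove it sound and complete for higher-order Horn clauses, where fixed points do not alternate. Integer parameters that describe functional arguments give relative completeness for safety [28], and are also used for termination [18], for fair termination [20], and in [14]. The need to track which unfolding created an occurrence of a fixed point is known from game semantics [3, 15, 25] and from the cyclic and infinitary proof systems of Kori, Tsukada and Kobayashi [16]. Our owner-based guard expresses that idea as a first-order constraint.

**Progress measures.** Progress measures for parity conditions go back to [8, 11]. Lemma 3.7 and the approximants in Appendix A are variants of the lattice-theoretic results of [1, 2, 10]. The use of the Kleene–Brouwer order follows Klarlund and Kozen [12]. For general $W$, Definition 3.1 resembles an inductive transition invariant [9, 23], and it is related to the Streett reading of [27] given in [17]. Theorem 3.8 shows that $W$ can be the comparison of one unary function. Lotan et al. [19] also reduce temporal properties to ranking arguments, by adding timers to the state.

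**Lower bounds.** The closed walks in Section 4.3 form a flower in the sense of Niwiński and Walukiewicz [21]. Lower bounds for universal trees and graphs [5, 6] concern the number of values needed for finite games of a given size. Theorem 4.3 concerns the number of coordinates needed when the values are unrestricted.

## 6 Conclusions and Future Work

Validity of a fixed-point equation system of any order can be certified by first-order invariants and one ranking function. If the guard is a pairwise template, exactly $d(G)$ ranking functions are needed.

Two questions remain open. As in [17], completeness asserts that set-theoretic witnesses exist, and we have not shown that they are definable in the input logic. We have also not implemented the transformation. A single ranking function may take large ordinal values, so its effect on solving time has to be measured.

## A Ranking Functions for Equation Systems

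### A.1 Proof of Lemma 3.7

Say that an assignment $\Theta$ *covers* $x$ if $A_x\subseteq\Theta_{p(x)}$. By the hypothesis and monotonicity,

$$\text{if }\Theta\text{ covers every }R\text{-successor of }x,\text{ then }A_x\subseteq f_{p(x)}(\Theta).\tag{6}$$

An *exit* of a set $K\subseteq D$ is an element outside $K$ that is an $R$-successor of an element of $K$. We prove the following by downward induction on $k$.

> Let $\bar Z$ have length $k$, and let all elements of $K$ have priority greater than $k$. If $\mathrm{sol}(\bar Z)$ covers the exits of $K$, then it covers $K$.

The lemma is the case $k=0$ and $K=D$. For $k=n$, the set $K$ is empty. For $k<n$, put $m=k+1$, $g=g_{\bar Z}$, $Z^*=\eta_m g$ and $K_m=\{x\in K\mid p(x)=m\}$. Recall that $\mathrm{sol}(\bar Z)=\mathrm{sol}(\bar Z,Z^*)$. Every exit of $K\setminus K_m$ is in $K_m$ or is an exit of $K$.

*Case $\eta_m=\nu$.* Let $Z=Z^*\cup\bigcup_{x\in K_m}A_x$. Then $\mathrm{sol}(\bar Z,Z)$ covers $K_m$ and, by monotonicity, the exits of $K$. By the induction hypothesis, it also covers $K\setminus K_m$. So (6) gives $A_x\subseteq g(Z)$ for all $x\in K_m$. Since also $Z^*=g(Z^*)\subseteq g(Z)$, we have $Z\subseteq g(Z)$. The Knaster–Tarski theorem [26] gives $Z\subseteq Z^*$. Hence $Z=Z^*$, and $\mathrm{sol}(\bar Z)$ covers $K$.

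*Case $\eta_m=\mu$.* Call an element of $K_m$ *bad* if $\mathrm{sol}(\bar Z)$ does not cover it. We show that from any bad $x$, a path of positive length inside $K$ leads to a bad element.

Suppose not. Let $K'$ be the set of endpoints of paths of positive length that start at $x$ and then stay in $K\setminus K_m$. Each successor of an element of $K'\cup\{x\}$ is in $K'$, is an exit of $K$, or is an element of $K_m$ that is not bad. By the induction hypothesis for $(\bar Z,Z^*)$, the assignment $\mathrm{sol}(\bar Z)$ covers $K'$. It therefore covers every successor of $x$. Now (6) gives $A_x\subseteq g(Z^*)=Z^*$, although $x$ is bad.

If a bad element existed, concatenating such paths would give an infinite path inside $K$ that visits priority $m$ infinitely often. This is impossible for a parity relation. Thus $K_m$ is covered, and the induction hypothesis for $(\bar Z,Z^*)$ covers $K\setminus K_m$. ∎

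### A.2 Proof of Lemma 3.9

For a monotone $g:L_i\to L_i$, define $g^\alpha=\bigcup_{\beta<\alpha}g(g^\beta)$. These approximants increase with $\alpha$ and stabilize at $\mu g$. Fix an infinite cardinal $\Lambda$ greater than every $|L_i|$. Then $g^\Lambda=\mu g$ for all such $g$.

A *node* is a sequence $l$ of at most $n$ ordinals, each at most $\Lambda$. Write $l|j$ for its prefix of length $j$. We use the Kleene–Brouwer order: $l'<l$ if $l'$ properly extends $l$, or if $l'$ has the smaller entry at the first position where both are defined and differ. Padding nodes to length $n$ with $\Lambda+1$ turns this into the lexicographic order, so it is a well-order. We identify each node with its ordinal position. The empty node is the greatest.

Associate a tuple $\bar Z_l\in L_1\times\dots\times L_{|l|}$ with each node, starting from the empty tuple:

$$\bar Z_{l\alpha}=\begin{cases}(\bar Z_l,\ (g_{\bar Z_l})^\alpha)&\text{if }\eta_{|l|+1}=\mu,\\ (\bar Z_l,\ \nu g_{\bar Z_l})&\text{if }\eta_{|l|+1}=\nu.\end{cases}$$

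Put $\Theta^l=\mathrm{sol}(\bar Z_l)$, and put $B^l=f_{|l|}(\Theta^l)$ for nonempty $l$. By Definition 2.2, $\Theta^{l\alpha}\le\Theta^{l\Lambda}=\Theta^l$. In particular, $\Theta^l\le\Theta^{()}=X^*$.

**Claim.** If $e\in(\Theta^l)_j$, then $e\in B^{l'}$ for some node $l'$ of length $j$ such that either

- (i) $l'<l$; or
- (ii) $\eta_j=\nu$, $j\le|l|$ and $l'=l|j$.

First suppose $j\le|l|$. Put $s=l|(j-1)$ and $g=g_{\bar Z_s}$. If $\eta_j=\nu$, then $(\Theta^l)_j=\nu g=g(\nu g)=B^{l|j}$, which gives (ii). If $\eta_j=\mu$, then

$$(\Theta^l)_j=g^{l_j}=\bigcup_{\beta<l_j}g(g^\beta)=\bigcup_{\beta<l_j}B^{s\beta},$$

and $s\beta<l$ for these $\beta$, which gives (i).

Now suppose $j>|l|$. Pad $l$ with $\Lambda$'s to a node $\hat l$ of length $j$. Then $\Theta^{\hat l}=\Theta^l$, so the previous case gives a node $l'\le\hat l<l$. This proves the claim.

Let $x=(i,e)\in S$. If $e\in X_i^*$, the claim for the empty node shows that $e\in B^l$ for some $l$ of length $i$. Let $\varrho(x)$ be the least such node, and put $\Theta_x=\Theta^{\varrho(x)}$. If $e\notin X_i^*$, let $\varrho(x)$ be the empty node and $\Theta_x=(\emptyset,\dots,\emptyset)$. Properties (a) and (b) hold by construction.

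For (c), let $y=(j,e)$ with $e\in(\Theta_x)_j$. Then $l=\varrho(x)$ is nonempty, $\Theta_x=\Theta^l$, and $e\in X_j^*$. Take $l'$ from the claim. By minimality $\varrho(y)\le l'$, so it suffices to show $l'<\varrho(z)$.

In case (i), $l'<l\le\varrho(z)$. In case (ii), the inequality is immediate if $\varrho(z)$ is the empty node. Otherwise, $\varrho(z)$ has length $m=p(z)\le j$. Since $\eta_m=\mu$ and $\eta_j=\nu$, we have $m<j\le|l|$. In particular $l\ne\varrho(z)$, so $l<\varrho(z)$. Whether a node of length greater than $m$ lies below $\varrho(z)$ depends only on its first $m$ entries. These entries agree for $l$ and $l'=l|j$, so $l'<\varrho(z)$. ∎

## B Proof of the Dimension Lemma

We use the following standard facts about sets definable in an o-minimal expansion of the real field [7, Chapters 3 and 4]. By convention, $\dim\emptyset=-\infty$.

- **(O1)** For a definable $Z\subseteq\mathbb R^m\times\mathbb R^{m'}$ with fibres $Z_a$, the set $P_e=\{a\mid\dim Z_a=e\}$ is definable for each $e\ge0$. The part of $Z$ above $P_e$ has dimension $\dim P_e+e$. In particular, $\dim(V\times V)=2\dim V$.
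- **(O2)** For a nonempty definable $Y$, we have $\dim(\mathrm{cl}(Y)\setminus Y)<\dim Y$.
- **(O3)** The members of a definable family have a uniformly bounded, finite number of connected components.

*Proof of Lemma 4.6.* We use induction on $d$, for all definable families at once. If $d=0$, then every $V$ is empty.

Let $d\ge1$ and $e=d-1$, so that $\dim V\le e$. For each member of the family, put

$$Y=(V\times V)\setminus T_1,\qquad O=(V\times V)\setminus\mathrm{cl}(Y),\qquad Z=(V\times V)\cap T_1\cap\mathrm{cl}(Y).$$

Then $O$ is open in $V\times V$, and $O\cup Z=(V\times V)\cap T_1$. Since $Z\subseteq\mathrm{cl}(Y)\setminus Y$, (O1) and (O2) give $\dim Z<2e$. By (O1), the set

$$V'=\{a\in V\mid\dim Z_a=e\}$$

has dimension less than $e$. For $a\in V\setminus V'$, the fibre $Z_a\subseteq V$ also has dimension less than $e$.

The tuples $(V',T_2,\dots,T_d)$ form a definable family by (O1), and so do the tuples $(Z_a,T_2,\dots,T_d)$ with $a\in V\setminus V'$. By the induction hypothesis, for all sufficiently large $N$, none of these sets $V'$ and $Z_a$ contains an $N$-tree for $(T_2,\dots,T_d)$. By (O3), we may also assume that $N$ exceeds the number of connected components of every $O$.

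Suppose that some $V$ contains an $N$-tree $B_1\cup\dots\cup B_N$. For each $h$, choose first $a_h\in B_h\setminus V'$ and then $b_h\in B_h\setminus Z_{a_h}$. The pair $(a_h,b_h)$ belongs to $T_1$ but not to $Z$, so it belongs to $O$.

The map sending $(a,b)\in O$ to the $\sim_1$-class of $a$ is locally constant. Indeed, for every $a'\in V$ sufficiently close to $a$, we have $(a',b)\in O\subseteq T_1$, and hence $a'\sim_1 b\sim_1 a$. The map is therefore constant on each connected component of $O$. By the choice of $N$, two of the pairs $(a_h,b_h)$ lie in the same component. Thus $a_h\sim_1a_{h'}$ for some $h\ne h'$, contradicting Definition 4.5. ∎
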